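# Beyond-Diagonal RIS Below the Parameter Count: The Circuit Complexity of Near-Optimal Multiuser MIMO Architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A beyond-diagonal reconfigurable intelligent surface (BD-RIS) with $N$ elements can match a fully-connected one using $O(ND)$ admittances, where $D$ is the number of degrees of freedom of the multiuser channel. Parameter counting suggests that this order is necessary. We show that it is not, once a fixed error is tolerated and the circuit may have internal nodes. For all $D\le N$ and $\epsilon\le1/10$, the least number of admittances needed to reproduce every fully-connected effective channel to normalized error $\epsilon$ is, up to absolute constants,
$$ND\,\frac{\ln(1/\epsilon)}{\ln(D/\epsilon)}.$$
One lossless reciprocal topology attains this order for all channels, with every component counted. The converse holds for every passive network with tunable loads, even if its fixed components are free. Without internal nodes the answer is of order $ND$. As consequences, we obtain an approximately universal $N$-port with $O(N^2/\ln N)$ components and bounds on the gain–complexity Pareto frontier under Rayleigh fading.

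**Index Terms.** Beyond-diagonal RIS, circuit complexity, linear circuits, multiuser MIMO, Pareto frontier.

## I. Introduction

Reconfigurable intelligent surfaces (RISs) process signals directly in the wave domain. In a BD-RIS the elements are joined by tunable admittances, so power received at one element can leave from another [1]. Joining all pairs gives the best performance but takes $N(N+1)/2$ admittances. The main design question is how much of this hardware is needed.

For a single stream, tree-connected RIS is optimal with $2N-1$ admittances [2], and the performance–complexity frontier is known [3]. For multiuser multiple-input multiple-output (MIMO) systems, stem-connected RIS was proposed in [4]. Wu and Clerckx [5] then proved that a class containing the band- and stem-connected architectures matches fully-connected RIS with $D(2N-2D+1)$ admittances when $D\le N/2$. They left the least possible complexity open. Later work treats physics-consistent models [6], planar layouts [7] and closed-form configurations [8]. The trade-off between complexity and performance is also posed as open for microwave linear analog computers [9].

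These designs spend at least one component per degree of freedom of the desired response, as do universal optical interferometers [10]. For exact synthesis this is forced by dimension. A communication system, however, needs only a small loss, and dimension says nothing about a fixed loss.

This paper determines the order of the complexity at every accuracy. Its contributions are as follows.

First, we construct an architecture with $O(ND\ln(1/\epsilon)/\ln(D/\epsilon))$ admittances that is within $\epsilon$ of fully-connected RIS for all channels. For fixed $\epsilon$, this is smaller than the count in [5] by a factor of order $\ln D$. It rests on a result about linear circuits: one fixed wiring of size $O(p^2/\ln p)$ approximates every $p\times p$ matrix in spectral norm.

Second, we prove a matching converse for all passive networks, including lossy, non-reciprocal and mutually coupled ones. We also show that the architectures of [5] are order-optimal among those without internal nodes, even when a fixed error is allowed.

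Third, we bound the gain–complexity frontier under Rayleigh fading. The bounds match up to constants when the number of admittances per element is at least a fixed power of $D$.

Logarithmic savings are classical when the *wiring may depend on the matrix*, as in Lupanov's construction [11] and linear computation coding [12]. The saving there is stored in the choice of wires, and general simulations by a fixed wiring cost logarithmic factors [13]. The wiring of a RIS cannot change, so the saving must be stored in analog values. The closest work in this direction is by Hamerly et al. [14], who keep $N^2$ phase shifters and shrink their typical range to order $N^{-1/2}$. We keep the range and reduce the number of components. To our knowledge, no earlier fixed architecture achieves this.

*Organization:* Section II gives the model. Section III states and discusses the results, Section IV proves the main theorem, and Section V concludes. The remaining proofs are in the appendices.

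*Notations:* We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, $\mathsf i$ for the imaginary unit, and $\langle A,B\rangle=\operatorname{tr}(A^TB)$ for real matrices. The relation $a\lesssim b$ means $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The groups $\mathrm O(k)$ and $\mathrm{SO}(k)$ carry Haar measure.

## II. System Model and Problem Formulation

### A. BD-RIS Modeling

We normalize the reference impedance to one. A lossless reciprocal $N$-port with real symmetric susceptance matrix $B$ has scattering matrix
$$\Theta_B=(I+\mathsf iB)^{-1}(I-\mathsf iB)=2(I+\mathsf iB)^{-1}-I.\tag{1}$$
Fully-connected RIS realizes every $\Theta_B$. These are exactly the symmetric unitary matrices that do not have $-1$ as an eigenvalue.

**Definition 1 (Architecture).** An architecture is a graph $(\mathcal V,\mathcal E)$ whose vertices are the $N$ ports and any number of internal nodes. Each edge carries a tunable susceptance, and each vertex has one to ground. The *complexity* is $|\mathcal V|+|\mathcal E|$. The architecture is *port-only* if it has no internal nodes.

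A configuration is a real symmetric nodal matrix $\widetilde B$ that vanishes at non-adjacent pairs of distinct vertices and has an invertible internal block. No external current enters an internal node. With indices 1 for ports and 2 for internal nodes, the ports therefore see
$$B=\widetilde B_{11}-\widetilde B_{12}\widetilde B_{22}^{-1}\widetilde B_{21}.\tag{2}$$
The architectures of [2]–[5] are port-only, and their complexity is counted in the same way.

Our converse covers a larger class.

**Definition 2 (Passive network).** For $m,n\ge1$, an $(m,n)$-network is a family of $N\times N$ matrices
$$\Theta(x)=\Theta_0+JM(x)^{-1}F(x),\qquad x\in\mathcal X\subseteq\mathbb C^m.$$
Here $\Theta_0$ and $J$ are fixed, $M(x)\in\mathbb C^{n\times n}$ and $F(x)\in\mathbb C^{n\times N}$ are affine in $x$, and on $\mathcal X$ the matrix $M(x)$ is invertible and $\|\Theta(x)\|\le1$.

There are two main examples.

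- An architecture of complexity $m$ is an $(m,|\mathcal V|)$-network, with $|\mathcal V|\le m$. Take $M=\operatorname{diag}(I_N,0)+\mathsf i\widetilde B$, $F=[I_N\ 0]^T$, $J=2F^T$ and $\Theta_0=-I$.
- Any fixed passive multiport terminated by $m$ tunable passive loads is an $(m,m)$-network. Its response is $S_{11}+S_{12}(I-XS_{22})^{-1}XS_{21}$, where $X$ is the diagonal matrix of load reflection coefficients. The fixed multiport may be arbitrarily large.

### B. System Model

A transmitter with $N_T$ antennas serves $K$ users, and user $j$ has $N_j$ antennas. The stacked effective channel is
$$H_{\rm eff}(\Theta)=H_d+H\Theta G,$$
where $H_d$ is the direct channel, $G$ is the channel to the RIS, and $H$ is the channel from the RIS to the users. As in [5], $D=\min\{N_T,\sum_jN_j\}$. We take $D\le N$, since $H$ and $G$ have rank at most $N$.

### C. Problem Formulation

**Definition 3.** A network is *$\epsilon$-optimal* for $(N,D)$ if the following holds. For all $H,G$ with $\min\{\operatorname{rank}H,\operatorname{rank}G\}\le D$ and every real symmetric $B$, it has a configuration $\Theta'$ with
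$$\|H_{\rm eff}(\Theta')-H_{\rm eff}(\Theta_B)\|\le\epsilon\|H\|\|G\|.\tag{3}$$

The topology is chosen once, and only the component values depend on the channel. We seek the least complexity of an $\epsilon$-optimal network.

The architectures of [5] have complexity at most $2ND$ and are $\epsilon$-optimal for every $\epsilon>0$. Indeed, [5, Theorem 2] gives equality of effective channels outside a set defined by vanishing minors, and an arbitrarily small perturbation of the channel avoids that set.

## III. Main Result: The Optimal Complexity

### A. Main Results

**Theorem 1.** Let $N\ge2$, $1\le D\le N$ and $0<\epsilon\le1/10$. Put
$$\Psi=ND\,\frac{\ln(1/\epsilon)}{\ln(D/\epsilon)}.$$

(a) There is an $\epsilon$-optimal architecture of complexity $\lesssim\Psi$.

(b) Every $\epsilon$-optimal $(m,n)$-network with $n\le m$ has $m\gtrsim\Psi$. This includes every architecture and every fixed passive multiport with $m$ tunable loads.

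(c) Every $\epsilon$-optimal port-only architecture has complexity $\gtrsim ND$.

*Proof.* See Section IV. ∎

For fixed $\epsilon$ and $D\geq2$, the optimal order is $ND/\ln D$. It returns to $ND$ when $\epsilon$ is polynomially small in $D$. Table I summarizes the results.

**Table I. Circuit complexity of BD-RIS.**

| Class | Guarantee | Number of admittances |
|---|---|---|
| Fully-connected [1] | benchmark | $N(N+1)/2$ |
| Tree-connected [2] | exact, $D=1$ | $2N-1$ |
| Band- and stem-connected [5] | exact, $D\le N/2$ | $D(2N-2D+1)$ |
| Best port-only architecture | $\epsilon$-optimal | $\asymp ND$ |
| Best architecture | $\epsilon$-optimal | $\asymp\Psi$ |

The separation also appears in average performance. Let $H\in\mathbb C^{D\times N}$ and $G\in\mathbb C^{N\times D}$ have independent $\mathcal{CN}(0,1)$ entries, and let $H_d=0$. The *gain* of a network is
$$g=\mathbb E\sup_x\|H\Theta(x)G\|_F^2.$$
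Let $\rho(q)$ be the supremum of $g/g_{\rm fully}$ over architectures of complexity at most $qN$. Define $\rho_{\rm port}(q)$ in the same way for port-only architectures.

**Theorem 2.** There is an absolute constant $q_0$ such that, for $N\ge2$, $1\le D\le N$ and $q\ge q_0$,
$$\min\Big\{1,\frac DN+\frac{q\ln q}{D}\Big\}\lesssim\rho(q)\lesssim\min\Big\{1,\frac DN+\frac{q\ln(2D)}{D}\Big\},$$
$$\min\Big\{1,\frac DN+\frac qD\Big\}\lesssim\rho_{\rm port}(q)\lesssim\min\Big\{1,\frac DN+\frac qD\ln\Big(e+\frac Dq\Big)\Big\}.$$
The first upper bound holds for every $(m,n)$-network with $n\le m\le qN$.

*Proof.* See Appendix C. ∎

The first pair of bounds matches when $q\ge D^\delta$, up to a factor depending only on $\delta>0$. For $N\gg D$, a fixed fraction of the fully-connected gain thus costs order $ND/\ln(2D)$ admittances with internal nodes and order $ND$ without them.

### B. Two Consequences

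Let $W$ be a precoder and $\sigma^2$ the noise power. Put $\mathrm{snr}=\|H\|^2\|G\|^2\|W\|^2/\sigma^2$.

**Corollary 1 (Rates).** Consider any fully-connected configuration with precoder $W$. With the same precoder, the architecture of Theorem 1(a) gives all users their rates simultaneously, losing at most $4N_j\epsilon\sqrt{\mathrm{snr}}$ nats for user $j$. This holds for linear precoding and for dirty-paper coding.

*Proof.* In both cases the rate is a difference of two terms $\ln\det(\sigma^2I+H_{{\rm eff},j}W'W'^HH_{{\rm eff},j}^H)$, where $W'$ consists of some columns of $W$. Each term is twice the sum of the logarithms of the $N_j$ singular values of $[\sigma I,\ H_{{\rm eff},j}W']$. These singular values are at least $\sigma$. By (3), each changes by at most $\epsilon\sigma\sqrt{\mathrm{snr}}$. ∎

For example, at bounded $\mathrm{snr}$ and $D\to\infty$, taking $\epsilon=1/\ln D$ gives a vanishing loss per receive antenna with $O(ND\ln\ln D/\ln D)=o(ND)$ admittances.

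**Corollary 2 (Universal multiport).** For $N\ge2$ and $0<\epsilon\le1/10$, one architecture of complexity $\lesssim N^2\ln(1/\epsilon)/\ln(N/\epsilon)$ approximates every symmetric unitary $N\times N$ matrix within $\epsilon$ in spectral norm. This order is optimal.

*Proof.* Apply Theorem 1(a) with $D=N$, $H=G=I$ and error $\epsilon/2$, and use that the matrices (1) are dense among symmetric unitaries. Conversely, such an architecture is $\epsilon$-optimal for $(N,N)$, so Theorem 1(b) applies. ∎

Every unitary $U$ is a transmission block of the symmetric unitary matrix $\left[\begin{smallmatrix}0&U^T\\U&0\end{smallmatrix}\right]$. Hence Corollary 2 also gives a subquadratic network for arbitrary unitary transformations.

### C. Discussions on Theorem 1

The following explanation is heuristic. In a cascade of $L$ stages, small unrelated changes add in quadrature. Changing every stage by about $L^{-1/2}$ therefore changes the output by a constant. Each parameter then has about $\sqrt L$ distinguishable values and carries $\frac12\ln L$ nats. The same effect makes the ground-state energy of spherical $L$-spin models grow like $\sqrt{\ln L}$ [15].

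The cascade needs dense mixers between its stages, and these would normally cost more than is saved. We share each mixer among many cascades and apply it by fast matrix multiplication. This is a form of mass production in the sense of Uhlig [16].

Theorem 1(a) establishes a fundamental limit and is not a practical design. Its constants are far too large to improve on [5] at realistic sizes, so we report no simulations. It also assumes ideal components at one frequency, and its configuration step searches an exponentially large codebook.

## IV. Proof of the Main Result

### A. A More General Result

A *template* for $p\times r$ matrices is a directed acyclic multigraph with $r$ designated sources, called inputs, and $p$ other designated sinks, called outputs. Its *size* is its number of edges. Given real edge weights, it *realizes* the matrix whose $(i,j)$ entry is the sum, over paths from input $j$ to output $i$, of the product of the weights along the path.

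The complete bipartite template has size $pr$ and realizes every matrix. Reversing edges transposes the realized matrix. Disjoint unions and identification of terminals give direct sums, sums and products, and sizes add under these operations.

We repeatedly use *refinement*. If a template approximates every matrix to relative error $\theta$ in some norm, then a sum of $j$ copies achieves $\theta^j$, because each copy can approximate the residual left by the earlier ones.

**Theorem 3.** Let $p\ge r\ge1$ and $0<\eta\le1/2$. There is a template of size $\lesssim pr\ln(1/\eta)/\ln(2r)$ that, for every $A\in\mathbb R^{p\times r}$, realizes some $\widehat A$ with $\|A-\widehat A\|\le\eta\|A\|$.

### B. Proof of Theorem 3

The first lemma gives a codebook with $O(k^2/\ln k)$ variable entries that correlates well with a typical $k\times k$ orthogonal matrix.

**Lemma 1.** There are absolute constants $s_0$ and $\gamma_0>0$ with the following property. Let $s\ge s_0$ be an integer, $k=s^6$ and $L=\lceil s/\ln s\rceil$. There are $W_1,\dots,W_L\in\mathrm{SO}(k)$ and a finite set $\mathcal K\subset\mathrm{SO}(k)$ of products
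$$X_LW_L\cdots X_1W_1,\tag{4}$$
where each $X_\ell$ is block diagonal with $s$ blocks of order $s^5$, such that for Haar $R\in\mathrm O(k)$,
$$\gamma:=\frac1k\,\mathbb E\max_{\Phi\in\mathcal K}\langle R,\Phi\rangle\ge\gamma_0.$$

*Proof.* See Appendix A. ∎

**Lemma 2.** For $p\ge r\ge1$, a template of size $\lesssim pr/\ln(2r)$ approximates every real $p\times r$ matrix to relative Frobenius error $(1-\gamma_0^4)^{1/2}$.

*Proof.* Let $s$ be the largest power of two with $s^{12}\le r$. If $s<s_0$, then $r$ is bounded and the complete template suffices. Otherwise take $k,L,\mathcal K,\gamma$ from Lemma 1.

Pad with zeros so that $k^2$ divides the number of rows and $k$ divides the number of columns. Each dimension at most doubles. Cut the matrix into $k\times k$ blocks and group them into batches of $k$ blocks. There are at most $4pr/k^3$ batches, and $\ln s\asymp\ln(2r)$. It therefore suffices to approximate the direct sum of a batch $Z_1,\dots,Z_k$ with size $\lesssim k^3/\ln s$. Identifying terminals then puts the blocks in their positions.

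*1) Approximation.* For $R\in\mathrm O(k)$, let $\Phi(R)\in\mathcal K$ maximize $\langle R,\Phi\rangle$, with ties broken in a fixed order. Draw independent Haar matrices $O_1,O_2\in\mathrm O(k)$. For $U\in\mathrm O(k)$, set
$$R=O_1^TUO_2,\qquad \widehat U=O_1\Phi(R)O_2^T=UO_2R^T\Phi(R)O_2^T.$$
The matrix $R$ is Haar and independent of $O_2$. Since $\mathbb E[O_2YO_2^T]=(\operatorname{tr}Y/k)I$ for fixed $Y$, we get $\mathbb E\widehat U=\gamma U$.

Take singular value decompositions $Z_j=U_j\Sigma_jV_j^T$. Form all $\widehat U_j$ using the same pair $(O_1,O_2)$, and all $\widehat V_j$ using a second, independent pair. Put
$$\widehat Z_j=\gamma^2\,\widehat U_j\Sigma_j\widehat V_j^T.$$
Then $\mathbb E\widehat Z_j=\gamma^4Z_j$ and $\|\widehat Z_j\|_F^2=\gamma^4\|Z_j\|_F^2$. Hence
$$\mathbb E\sum_j\|Z_j-\widehat Z_j\|_F^2=(1-\gamma^4)\sum_j\|Z_j\|_F^2.$$
Some choice of the four Haar matrices does at least this well.

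*2) Size.* By (4), $\bigoplus_j\widehat Z_j$ is a product of $O(L)$ factors in a fixed order. Each has one of three forms:

- a diagonal matrix, of template size $k^2$;
- a block-diagonal matrix with $ks$ blocks of order $s^5$, of template size $s^{17}$;
- a matrix $I_k\otimes W$, which multiplies a $k\times k$ array of inputs by one matrix $W$.

For the third form we use Strassen's algorithm [17]. Since $k$ is a power of two, it multiplies $W$ by the array using $O(k^{\log_27})$ additions and multiplications. Each multiplication is of a linear form in $W$ by a linear form in the array. Treating the forms in $W$ as edge weights gives a template, independent of $W$, of size $\lesssim k^{\log_27}\le s^{17}$.

The total size is $\lesssim Ls^{17}\lesssim k^3/\ln s$. ∎

We now pass to the spectral norm. Let $f(r)=r/\log_2(2r)$. Since $1+\log_2u\le2\sqrt u$ for $u\ge1$,
$$f(r')\le2\sqrt{r'/r}\,f(r),\qquad1\le r'\le r.\tag{5}$$
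By refinement, it suffices to achieve relative spectral error $1/2$ with size at most $Cpf(r)$. We prove this by induction on $r$, for all $p\ge r$ at once.

Fix an integer $j_0\ge1$ with $\sum_{j\ge j_0}8j2^{-j}\le1/2$, and set $\delta=1/(2^{j_0+1}+12)$. By Lemma 2 and refinement, a template of size at most $C_1pf(r)$ achieves relative Frobenius error $\delta$, where $C_1$ is absolute. Put $C=2C_1$.

By scaling, assume $\|A\|=1$. The residual $\Delta$ left by this template has $\|\Delta\|_F\le\delta\sqrt r$. Its $i$th singular value is thus at most $\delta\sqrt{r/i}$.

Let $r_j=\lfloor r/4^j\rfloor$. Discard the singular components with $i>r_{j_0}$, which together have spectral norm at most $\delta2^{j_0}$. For each $j\ge j_0$ with $r_j\ge1$, write the sum of the components with $r_{j+1}<i\le r_j$ as $P_jQ_j^T$. After padding with zero columns,
$$P_j\in\mathbb R^{p\times r_j},\quad Q_j\in\mathbb R^{r\times r_j},\quad\|P_j\|\le\delta2^{j+1},\quad\|Q_j\|\le1.$$

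Since $r_j<r$, induction and refinement approximate each factor to relative error $4^{-j}$ with size at most $2jCpf(r_j)$. The error in the product is at most $3\cdot4^{-j}\delta2^{j+1}=6\delta2^{-j}$.

Add these products to the first template. The total error is at most $\delta(2^{j_0}+6)=1/2$. By (5), the total size is at most
$$C_1pf(r)+Cpf(r)\sum_{j\ge j_0}8j2^{-j}\le Cpf(r).$$
When $r=1$ there are no products, so the argument includes the base case. ∎

### C. Proof of Theorem 1(a)

Let $r=\min\{4D,N\}$ and $\eta=\epsilon/6$.

*1) Reduction to low rank.* Suppose $\operatorname{rank}G\le D$. The case $\operatorname{rank}H\le D$ follows by transposition, since all the scattering matrices involved are symmetric.

Given $B$, let $V=(I+\mathsf iB)^{-1}G$. Let $\Pi$ be the orthogonal projector onto the real span of the real and imaginary parts of the columns of $V$ and $BV$. Its rank is at most $r$, and $\Pi B\Pi V=BV$. Thus $(I+\mathsf i\Pi B\Pi)V=G$, and (1) gives
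$$\Theta_{\Pi B\Pi}G=2V-G=\Theta_BG.$$
We may therefore assume $B=Q\Lambda Q^T$, where $Q\in\mathbb R^{N\times r}$ has orthonormal columns and $\Lambda$ is real diagonal.

*2) Stability.* Let $\|\widehat Q-Q\|\le\eta$ and $\widehat B=\widehat Q\Lambda\widehat Q^T$. The entries of $\Lambda$ can be arbitrarily large, so we need a bound independent of $\Lambda$.

Write $\Xi=(I+\mathsf iB)^{-1}$ and $\widehat\Xi=(I+\mathsf i\widehat B)^{-1}$. The matrices $\Xi$, $\widehat\Xi$, $B\Xi$ and $\widehat\Xi\widehat B$ have norm at most one. All singular values of $Q$ equal one, and those of $\widehat Q$ are at least $1/2$. Hence $\|\Lambda Q^T\Xi\|\le1$ and $\|\widehat\Xi\widehat Q\Lambda\|\le2$. The identity
$$\widehat\Xi-\Xi=\mathsf i\,\widehat\Xi\big[(Q-\widehat Q)\Lambda Q^T+\widehat Q\Lambda(Q-\widehat Q)^T\big]\Xi$$
now gives $\|\Theta_{\widehat B}-\Theta_B\|\le6\eta=\epsilon$, which implies (3).

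*3) Circuit realization.* Take the smaller of the complete template and the template of Theorem 3, and reverse it so that it realizes $\widehat Q^T$. Its size $z$ satisfies
$$z\lesssim ND\min\Big\{1,\frac{\ln(1/\epsilon)}{\ln(2D)}\Big\}\lesssim\Psi.$$
After deleting isolated non-terminal vertices, it has $n'\le2z+r$ non-input vertices.

For inputs $v$, the values at these vertices obey $u=T_0v+T_1u$. Here $T_1$ is strictly triangular in a topological order, and $T_0,T_1$ have fixed supports of total size at most $z$. If $S$ selects the outputs, then $\widehat Q^T=S(I-T_1)^{-1}T_0$.

Use $2n'$ internal nodes and the nodal matrix
$$\widetilde B=\begin{bmatrix}0&0&-T_0^T\\0&S^T\Lambda S&(I-T_1)^T\\-T_0&I-T_1&0\end{bmatrix}.$$
Its internal block is invertible because $I-T_1$ is. Formula (2) gives the port susceptance
$$T_0^T(I-T_1)^{-T}S^T\Lambda S(I-T_1)^{-1}T_0=\widehat B.$$
Since $S^T\Lambda S$ is diagonal, the graph has $N+2n'$ vertices and at most $z+n'$ edges. It depends only on $(N,D,\epsilon)$, and its complexity is $\lesssim N+z\lesssim\Psi$. ∎

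### D. Proof of Theorem 1(b) and (c)

We need two lemmas. The first exchanges a supremum over configurations with an expectation over channels. It combines Barvinok's method of bounding suprema by high moments [18] with a bound on the degree of the nodal equations.

**Lemma 3.** Fix an $(m,n)$-network, a matrix $G\in\mathbb C^{N\times d}$ and an integer $t\ge1$. Put $Y(x)=\Theta(x)G$. For every random vector-valued homogeneous polynomial $\varphi$ of degree $t$ in the entries of $Y$,
$$\mathbb E\sup_{x\in\mathcal X}\|\varphi(Y(x))\|_2^2\le4h^2\sup_{x\in\mathcal X}\mathbb E\|\varphi(Y(x))\|_2^2,\qquad h=\binom{nd+m}{m}\binom{t+m}{m}.$$

*Proof.* See Appendix B. ∎

The second lemma underlies the determinant-maximizing configuration of [8]. We include a proof covering all subspaces.

**Lemma 4.** For subspaces $\mathcal S_1,\mathcal S_2\subseteq\mathbb C^N$ of equal dimension, some $\Theta_B$ maps $\mathcal S_1$ onto $\mathcal S_2$.

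*Proof.* By the singular value decomposition, choose orthonormal bases $(a_j)$ of $\overline{\mathcal S_1}$ and $(b_j)$ of $\mathcal S_2$ such that the matrix $(a_i^Hb_j)$ is real diagonal. The vectors $a_j+b_j$ and $\mathsf i(a_j-b_j)$ are pairwise orthogonal. Normalize the nonzero ones and extend them to the columns of a unitary matrix $U$.

Each column $w$ satisfies $UU^T\bar w=w$, so $UU^T\bar a_j=b_j$. Finally, multiply the symmetric unitary $UU^T$ by a phase so that $-1$ is not an eigenvalue. ∎

Let $d=\min\{D,\lfloor N/2\rfloor\}$, so that $d\ge D/3$. Fix $G\in\mathbb C^{N\times d}$ with orthonormal columns, and let $H\in\mathbb C^{d\times N}$ be uniformly distributed with orthonormal rows. By Lemma 4, some $H\Theta_BG$ is unitary. An $\epsilon$-optimal network therefore satisfies, for every $H$,
$$\sup_x|\det(HY(x))|\ge(1-\epsilon)^d.\tag{6}$$

Next we bound the moments for fixed $x$. Since $\|Y(x)\|\le1$, we can write $Y(x)=Y_0Y_1$, where $Y_0$ has $d$ orthonormal columns and $\|Y_1\|\le1$. Thus $|\det(HY(x))|\le|\det(HY_0)|$.

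A standard complex Gaussian $d\times N$ matrix factors as $\Gamma=(\Gamma\Gamma^H)^{1/2}H$, with independent factors. Gram–Schmidt shows that $\det(\Gamma\Gamma^H)$ is a product of independent gamma variables with shapes $N,\dots,N-d+1$. Likewise, $|\det(\Gamma Y_0)|^2$ is such a product with shapes $d,\dots,1$. Dividing their moments gives, for an integer $\tau\ge1$,
$$\mathbb E|\det(HY_0)|^{2\tau}=\prod_{j=0}^{d-1}\ \prod_{a=d-j}^{N-j-1}\frac a{a+\tau}\le\Big(1+\frac\tau N\Big)^{-d(N-d)}.\tag{7}$$

Set $\alpha=\lfloor1/(10\epsilon)\rfloor\ge1$ and $\tau=\alpha N$. Apply Lemma 3 to $\varphi(Y)=\det(HY)^\tau$, which has degree $t=\alpha Nd$. By (6) and (7),
$$d(N-d)\ln(1+\alpha)-2\alpha Nd\ln\frac1{1-\epsilon}\le\ln4+2\ln h.$$
We have $N-d\ge N/2$ and $2\alpha\ln\frac1{1-\epsilon}\le\frac29\le\frac13\ln(1+\alpha)$. The left side is therefore at least $\frac16Nd\ln(1+\alpha)$.

Put $u=Nd/m$. The inequality $\binom{a+m}m\le(e(1+a/m))^m$ gives
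$$\frac{\ln h}m\le2+\ln\Big(1+\frac{nd}m\Big)+\ln(1+\alpha)+\ln(1+u).$$
Combine these bounds, use $\ln(1+\alpha)\asymp\ln(1/\epsilon)$, and absorb $\ln(1+u)$ into the term linear in $u$. We obtain
$$u\lesssim1+\frac{\ln(1+nd/m)}{\ln(1/\epsilon)}.\tag{8}$$

If $n\le m$, then (8) gives $u\lesssim\ln(D/\epsilon)/\ln(1/\epsilon)$, which proves (b). For a port-only architecture, $n=N$ and $nd/m=u$. Then (8) forces $u\lesssim1$, which proves (c). ∎

## V. Conclusion

The least complexity of a passive network that reproduces fully-connected BD-RIS to accuracy $\epsilon$ has order $ND\ln(1/\epsilon)/\ln(D/\epsilon)$. Port-only architectures need order $ND$. Internal nodes therefore save an unbounded factor, and no further saving in order is available from loss, non-reciprocity or free fixed components.

The leading constant and the logarithmic gaps in Theorem 2 remain open. It would also be valuable to obtain the saving with moderate constants and an efficient configuration algorithm.

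## Appendix A: Proof of Lemma 1

We use three standard facts.

- **Gaussian norm** [19, Section 7.3]. A standard real Gaussian $k\times k$ matrix $\Gamma$ has $\mathbb E\|\Gamma\|\le2\sqrt k$.
- **Sudakov's inequality** [19, Section 7.4]. If a finite set $\mathcal K$ is $a$-separated in Frobenius norm, then $\mathbb E\max_{\Phi\in\mathcal K}\langle\Gamma,\Phi\rangle\gtrsim a\sqrt{\ln|\mathcal K|}$.
- **Concentration** [20, Theorem 5.17]. Let $\psi$ be a function of independent Haar matrices in $\mathrm{SO}(k)$ that is $\beta$-Lipschitz for the $\ell_2$ sum of Frobenius distances. Then
$$\Pr(\psi\ge\mathbb E\psi+y)\le\exp\big(-(k-2)y^2/(24\beta^2)\big).$$

*1) Many separated parameter choices.* Put $b=s^5$. Consider tuples of $Ls$ real skew-symmetric $b\times b$ matrices. Their entries above the diagonal form a vector of dimension
$$\nu=Ls\,b(b-1)/2\ge Lkb/4.$$
Give this space the centered Gaussian measure with variance $1/(324b)$ per coordinate.

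Each matrix has expected norm at most $1/6$. By Markov's inequality and independence, the tuples in which all norms are at most $1/3$ have measure at least $2^{-Ls}$.

A Euclidean ball of radius $\sqrt k$ has volume at most $(2\pi ek/\nu)^{\nu/2}$. Multiplying by the maximal density bounds its measure by
$$(324ekb/\nu)^{\nu/2}\le(3600/L)^{\nu/2}.$$
A maximal $\sqrt k$-separated set of these tuples therefore has at least $2^{-Ls}(L/3600)^{\nu/2}$ members. For large $s$, we have $L/3600\ge\sqrt s$ and $\nu/2\ge k^2/(8\ln s)$, so this number exceeds $e^{k^2/20}$. Keep $\lfloor e^{k^2/10^5}\rfloor$ of the tuples.

Map each skew matrix $A$ to $X=2(I+A)^{-1}-I\in\mathrm{SO}(b)$. Then $\|X-I\|\le2/3$. The identity $A'-A=\frac12(I+A)(X-X')(I+A')$ gives $\|X-X'\|_F\ge\|A-A'\|_F$.

Group the resulting blocks into matrices $X_1,\dots,X_L$, with $s$ blocks each. For two distinct tuples, the numbers $a_\ell=\|X_\ell-X'_\ell\|_F^2$ satisfy
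$$a_\ell\le2k,\qquad\sum_{\ell=1}^La_\ell\ge2k.\tag{9}$$

*2) Random mixers preserve separation.* Let $W_1,\dots,W_L$ be independent Haar matrices in $\mathrm{SO}(k)$. Let $\Phi,\Phi'$ be the products (4) for two distinct tuples. Define
$$\Delta_\ell=X_\ell X_\ell'^T,\qquad V_\ell=X'_\ell W_\ell\cdots X'_1W_1.$$
The $V_\ell$ are independent and Haar. With $V_0=I$, we have $X_\ell W_\ell=\Delta_\ell V_\ell V_{\ell-1}^T$. Hence
$$\psi:=\langle\Phi',\Phi\rangle=\operatorname{tr}\big[(V_L^T\Delta_LV_L)\cdots(V_1^T\Delta_1V_1)\big].$$

By (9), there is $\ell_0$ with $2k\le\sum_{\ell\le\ell_0}a_\ell\le4k$. Condition on all $V_\ell$ with $\ell>\ell_0$. For $k\ge3$,
$$\mathbb E[V_\ell^T\Delta_\ell V_\ell]=\frac{\operatorname{tr}\Delta_\ell}{k}I=\Big(1-\frac{a_\ell}{2k}\Big)I.$$
These scalars lie in $[0,1]$, so the conditional mean of $\psi$ is at most $k/e$.

Replacing $V_\ell$ by $\widetilde V_\ell$ changes $V_\ell^T(\Delta_\ell-I)V_\ell$ by at most $2\sqrt{a_\ell}\,\|V_\ell-\widetilde V_\ell\|_F$ in nuclear norm. The other factors are orthogonal, so $\psi$ changes by at most the same amount. Thus $\psi$ is $\beta$-Lipschitz in $(V_1,\dots,V_{\ell_0})$, with $\beta^2\le16k$.

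Since $1/2-1/e>1/8$, concentration gives
$$\Pr(\psi\ge k/2)\le e^{-(k-2)k/24576}\le e^{-k^2/50000}.$$
There are at most $\frac12e^{k^2/50000}$ pairs of tuples. Some choice of mixers therefore makes $\psi<k/2$ for every pair. Fix this choice, and let $\mathcal K$ be the set of products. Since $\|\Phi-\Phi'\|_F^2=2k-2\psi$, the set is $\sqrt k$-separated, and $\ln|\mathcal K|\gtrsim k^2$.

*3) From separation to correlation.* Let $w(Z)=\max_{\Phi\in\mathcal K}\langle Z,\Phi\rangle$. Sudakov's inequality gives $\mathbb Ew(\Gamma)\gtrsim k^{3/2}$.

We finish with the usual comparison between Gaussian and Haar matrices. In distribution, $\Gamma=O\Sigma O'$, where $O,O'$ are independent Haar matrices in $\mathrm O(k)$, independent of the singular values $\Sigma$. The matrix $\Sigma/\|\Sigma\|$ is a convex combination of diagonal sign matrices. Since $w$ is convex and positively homogeneous,
$$\mathbb Ew(\Gamma)\le\mathbb E\|\Gamma\|\;\mathbb Ew(R).$$
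Therefore $\mathbb Ew(R)\gtrsim k$. ∎

## Appendix B: Proof of Lemma 3

We use two results from algebraic geometry.

- **Two-homogeneous Bézout bound** [21]. Consider $a+b$ polynomial equations on $\mathbb C^a\times\mathbb C^b$, with bidegrees at most $(d_i,d'_i)$. The number of isolated solutions is at most the coefficient of $\xi^a\zeta^b$ in $\prod_i(d_i\xi+d'_i\zeta)$.
- **Chardin's bound** [22]. On an irreducible variety $\mathcal Z$ of dimension $\kappa$, the restrictions of polynomials of degree at most $t$ span a space of dimension at most $\deg\mathcal Z\cdot\binom{t+\kappa}\kappa$.

Let $\mathcal Z\subseteq\mathbb C^{nd}$ be the Zariski closure of the image of
$$V(x)=M(x)^{-1}F(x)G,\qquad\det M(x)\ne0.$$
It is irreducible, of some dimension $\kappa\le m$.

Restrict $x$ to a general affine subspace of dimension $\kappa$. The map remains dominant onto $\mathcal Z$ and is now generically finite. A general system of $\kappa$ affine equations in $V$ cuts $\mathcal Z$ in $\deg\mathcal Z$ points, each with a finite nonempty preimage.

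Each preimage gives an isolated solution of the square system formed by these $\kappa$ equations and $M(x)V=F(x)G$. The first equations have bidegree $(0,1)$ in $(x,V)$, and the other $nd$ have bidegree at most $(1,1)$. Hence
$$\deg\mathcal Z\le\binom{nd}{\kappa}\le\binom{nd+m}m.$$

The matrix $Y(x)$ is affine in $V(x)$. By Chardin's bound, the tensors $Y(x)^{\otimes t}$, $x\in\mathcal X$, span a space of dimension $h'\le h$. If $h'=0$, the lemma is trivial.

Otherwise, since these tensors are bounded, we can choose $x_1,\dots,x_{h'}\in\mathcal X$ whose tensors have an absolute determinant, within that space, of at least half the supremum. By Cramer's rule,
$$Y(x)^{\otimes t}=\sum_ic_i(x)\,Y(x_i)^{\otimes t},\qquad|c_i(x)|\le2.$$
Every $\varphi(Y)$ is a linear function of $Y^{\otimes t}$. Cauchy–Schwarz therefore gives
$$\sup_x\|\varphi(Y(x))\|_2^2\le4h\sum_{i=1}^{h'}\|\varphi(Y(x_i))\|_2^2.$$
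The points $x_i$ do not depend on $\varphi$, so taking expectations completes the proof. ∎

## Appendix C: Proof of Theorem 2

We use the standard bounds $\mathbb E\|H\|^2,\mathbb E\|G\|^2\lesssim N$. They show that every passive network has $g\lesssim DN^2$.

*1) Lower bounds.* For $d\le D$, let $H'$ be the first $d$ rows of $H$ and $G'$ the first $d$ columns of $G$. By Lemma 4 and the arithmetic–geometric mean inequality, some $\Theta_B$ satisfies
$$\|H'\Theta_BG'\|_F\ge\sqrt d\,\big[\det(H'H'^H)\det(G'^HG')\big]^{1/(2d)}.$$
Each determinant is a product of gamma variables with shapes $N,\dots,N-d+1$. The geometric mean of these shapes is at least $N/e$. A gamma variable of shape $a\ge1$ has expected logarithm at least $\ln a-1$. By Jensen's inequality, the right side has expectation at least $\sqrt d\,N/e^2$. Taking $d=D$ shows that $g_{\rm fully}\asymp DN^2$.

An architecture that is $\epsilon$-optimal for $(N,d)$ reduces this Frobenius norm by at most $\epsilon\sqrt d\,\|H'\|\|G'\|$. For a small absolute $\epsilon$, its gain is therefore $\gtrsim dN^2$.

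With budget $qN$ and $q\ge q_0$, Theorem 1(a) allows $d\asymp\min\{D,q\ln q\}$. The port-only architectures of [5] allow $d\asymp\min\{D,q\}$. Moreover, any fixed unitary $\Theta$ has $\mathbb E\|H\Theta G\|_F^2=D^2N$. Dividing by $g_{\rm fully}$ gives both lower bounds.

*2) Upper bounds.* For an $(m,n)$-network, put
$$\lambda=\ln\big(e(1+nD/m)\big),\qquad t=\lceil m\lambda\rceil\ge m.$$
Condition on $G$, and apply Lemma 3 to $\varphi(Y)=(HY)^{\otimes t}$. Here $h\le e^{m\lambda}2^{t+m}\le(4e)^t$.

For fixed $Y$ with $\|Y\|\le\|G\|$, the variable $\|HY\|_F^2$ is stochastically dominated by $\|G\|^2$ times a gamma variable of shape $D^2$. Its $t$th moment is thus at most $\|G\|^{2t}(D^2+t)^t$. Jensen's inequality and Lemma 3 give
$$\mathbb E_H\sup_x\|H\Theta(x)G\|_F^2\le(4h^2)^{1/t}\|G\|^2(D^2+t).$$
Averaging over $G$ and dividing by $g_{\rm fully}$ yields
$$\frac g{g_{\rm fully}}\lesssim\frac DN+\frac{m\lambda}{ND}.$$

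If $n\le m\le qN$, then $m\lambda\lesssim qN\ln(2D)$. If $n=N$, then $m\lambda$ is increasing in $m$, so $m\lambda\lesssim qN\ln(e+D/q)$. These give the two upper bounds. ∎
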